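\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,bm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\CO}{{\mathcal O}}

\begin{document}

\title[A closed-form Lyapunov function for inertial particles]{\bf A closed-form Lyapunov function for a model of turbulent dispersion of inertial particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The relative motion of two close inertial particles in a random flow reduces to a stochastic Riccati equation in the complex plane or half-plane. Gaw\c{e}dzki, Herzog and Wehr proved that this equation does not explode and has an invariant measure by gluing five local Lyapunov functions. We prove their theorem, for the same parameters and in every dimension, with one elementary function. Its verification comes down to an identity between cubic polynomials. A short proof of their ergodic theorem for the projectivized dispersion is also included.
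\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

\noindent Heavy particles suspended in a turbulent fluid lag behind the flow. Two of them may therefore come very close to each other while keeping different velocities. In a standard model of this effect \cite{Piterbarg,BCH}, the ratio of relative velocity to separation is a complex-valued diffusion whose drift behaves as $-w^2$ at infinity. The equation $\dot w=-w^2$ blows up along the negative real axis, so it is not evident that the diffusion exists for all times, or that it has a stationary state.

Gaw\c{e}dzki, Herzog and Wehr \cite{GHW} proved that both are true. Their key theorem, which takes up the longest proof of their paper, asserts the existence of a Lyapunov function. In the spirit of Scheutzow \cite{Sch}, they cover a neighborhood of infinity by five regions, find a function in each, and glue these along four overlaps. The gluing is done for small noise and is followed by a rescaling. A further case analysis is needed in space dimensions $d\geq3$. Related patchwork constructions appear in \cite{BHW,BD}.

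Athreya, Kolba and Mattingly \cite{AKM} made the method systematic by obtaining the local functions from a chain of Poisson equations. Herzog and Mattingly \cite{HM} removed the need to smooth the interfaces, using instead a generalized It\^o--Tanaka formula. These two works treat equations in the full plane, for which they obtain finer information than is sought here. Later developments include rough flows \cite{HN} and a general construction based on Feynman--Kac equations \cite{CJL}. All the Lyapunov functions for the Riccati equation that we know of are assembled region by region.

We show here that no such decomposition is needed. Let $w=x+iy$ and $r=|w|$, and let $\kappa>0$ be the strength of the noise in the $y$ direction. In the plane, the function
\begin{equation}\label{intro}
\varphi\ =\ \log\frac{r^4}{r^2(r+x)+\kappa}\ +\ \frac{5\kappa}{r^2(r+x)+\kappa}
\end{equation}
works in all directions to infinity and for all values of the parameters. For $d\geq3$, it is enough to add a multiple of $-\log(y+\sqrt y)$. The proof uses only differentiation.

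Some ingredients have antecedents. The role of the variable $|x|y^2$ near the unstable axis is known from \cite{GHW,AKM}, and the idea of passing to $d\geq3$ by adding a function of $y$ alone is from \cite{GHW}. What is new, to our knowledge, is the combination $r^2(r+x)$, which serves both near that axis and away from it, and the resulting formula \eqref{intro}.

Sec.\,\ref{sec:basic} fixes the equations. Sec.\,\ref{sec:main} contains the main theorem, its consequences and its proof. In Sec.\,\ref{sec:sphere}, which is independent of Sec.\,\ref{sec:main}, we prove the remaining theorems of \cite{GHW}, on the ergodicity of the dispersion projected to a sphere. There we keep the use of H\"ormander's theorem made in \cite{GHW}, but replace the control problem and the spectral argument by a maximum principle and Doeblin's contraction. No result of \cite{GHW} is assumed in the proofs.

\section{\bf BASIC EQUATIONS}\label{sec:basic}

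\noindent The separation $\bm\rho\in\R^d$ of the two particles and their rescaled relative velocity $\bm\chi\in\R^d$ obey the linear stochastic differential equation (SDE)
\begin{equation}\label{lin}
d\bm\rho=\tfrac1\tau\,\bm\chi\,dt\,,\qquad
d\bm\chi=-\tfrac1\tau\,\bm\chi\,dt+\sum_{k=1}^N S_k\bm\rho\;d\beta^k(t)\,.
\end{equation}
Here $\tau>0$ is the Stokes time, the $\beta^k$ are independent Brownian motions, and the $S_k$ are real $d\times d$ matrices with
\begin{equation}\label{cov}
\sum_k (S_k)^i_j\,(S_k)^m_l\ =\ A\,\delta^{im}\delta_{jl}+B\,(\delta^i_j\delta^m_l+\delta^i_l\delta^m_j)\,.
\end{equation}
As in \cite{GHW}, we take $A+2B>0$ if $d=1$ and $A>0$ if $d\geq2$. Contracting indices in \eqref{cov} gives $d\,(A+(d+1)B)=\sum_k({\rm tr}\,S_k)^2\geq0$. Hence $A+2B>0$ in every dimension.

For $d\geq2$, let $x$ and $y$ be the components of $\bm\chi/|\bm\rho|$ along $\bm\rho$ and across it. The latter carries a sign if $d=2$ and is a length if $d\geq3$. The natural state space for $z=x+iy$ is thus
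\[
Q_2=\R^2\,,\qquad Q_d=\{(x,y)\ |\ y>0\}\quad\text{for }\ d\geq3\,,
\]
and the equation for $z$ used in the physical literature \cite{Piterbarg,BCH} is
\begin{equation}\label{sdez}
dz=-\tfrac1\tau\Big(z+z^2-i\,\frac{\tau A(d-2)}{2\,{\rm Im}\,z}\Big)dt+\sqrt{A+2B}\;d\beta^1+i\sqrt A\;d\beta^2\,.
\end{equation}
Following \cite{GHW}, we consider the more general SDE
\begin{equation}\label{sdew}
dw=\tfrac1\tau\Big(-w^2+\alpha+\frac{i\,c}{{\rm Im}\,w}\Big)dt+\sqrt{\tfrac{2\kappa_1}{\tau}}\;d\beta^1+i\sqrt{\tfrac{2\kappa_2}{\tau}}\;d\beta^2
\end{equation}
on $Q_d$, under the hypotheses
\begin{equation}\label{hyp}
\alpha=a_1+ia_2\in\mathbb C\,,\quad \kappa_1\geq0\,,\quad\kappa_2>0\,,\quad
\begin{cases}\,c=0&\text{if }\ d=2\,,\\ \,c\geq\kappa_2&\text{if }\ d\geq3\,.\end{cases}
\end{equation}
The constant $c$ is written $\tau b(d-2)$ in \cite{GHW}, and the term containing it is absent for $d=2$. From now on $w=x+iy$ and $r=|w|$. The generator $M_d$ of \eqref{sdew} is given by
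\begin{equation}\label{gen}
\tau M_d\ =\ X+a_1\partial_x+a_2\partial_y+\frac cy\,\partial_y+\kappa_1\partial_x^2+\kappa_2\partial_y^2\,,
\end{equation}
where
\[
X=(y^2-x^2)\,\partial_x-2xy\,\partial_y
\]
is the vector field of $\dot w=-w^2$.

The letter $C$ denotes constants that depend only on the parameters and may change from line to line. The same applies to the constants implicit in $\CO(\cdot)$. Expectations are written $\langle\cdots\rangle$.

\section{\bf NON-EXPLOSION OF THE RICCATI PROCESS}\label{sec:main}

\noindent Set
\[
W_2=r\,,\qquad W_d=r+\frac1y\quad\text{for }\ d\geq3\,.
\]
We write $w\to\partial Q_d$ when $w$ leaves every compact subset of $Q_d$. This is the same as $W_d(w)\to\infty$. The main theorem is that of \cite[Sec.\,8]{GHW}, with an explicit rate in its last assertion.

\begin{theo}\label{main}
Assume \eqref{hyp}. There is a function $\Phi_d\in C^\infty(Q_d)$ such that
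\begin{enumerate}[\rm(i)]
\item $\Phi_d\geq0$ on $Q_d$,
\item $\Phi_d\to\infty$ as $w\to\partial Q_d$,
\item $\tau M_d\Phi_d\leq C-W_d$ on $Q_d$. In particular, $M_d\Phi_d\to-\infty$ as $w\to\partial Q_d$.
\end{enumerate}
\end{theo}

Before constructing $\Phi_d$, we draw the consequences by the classical arguments of Khasminskii \cite{Kh}.

\begin{theo}\label{conseq}
Assume \eqref{hyp}. The solution of \eqref{sdew} started at any point of $Q_d$ almost surely stays in $Q_d$ for all times, and it has an invariant probability measure. If $\kappa_1>0$, this measure is unique and has a smooth, strictly positive density.
\end{theo}

\begin{proof}
The open sets $\{\Phi_d<n\}$ are precompact in $Q_d$ and exhaust it. Let $T_n$ be the exit time from the $n$-th one. For $n>\Phi_d(w(0))$, It\^o's formula and Theorem \ref{main} give
\[
n\,P[T_n\leq T]+\frac1\tau\Big\langle\int_0^{T\wedge T_n}W_d(w(t))\,dt\Big\rangle\ \leq\ \Phi_d(w(0))+\frac{CT}\tau\,.
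\]
Letting $n\to\infty$, we see first that there is no explosion. We see next that the averages $T^{-1}\int_0^T\langle W_d(w(t))\rangle\,dt$ are bounded for $T\geq1$. The time-averaged laws of $w(t)$ are therefore tight on $Q_d$. A non-explosive SDE with smooth coefficients has the Feller property, so any limit point of these laws as $T\to\infty$ is invariant (Krylov--Bogoliubov).

Let $\kappa_1>0$, so that $M_d$ is elliptic. A nonzero finite invariant measure is annihilated by $M_d^\dagger$. It has a smooth density by elliptic regularity, and this density is strictly positive by the strong maximum principle, since $Q_d$ is connected. Suppose that $\nu\neq0$ is the difference of two invariant probability measures, and let $P_t$ be the transition kernel. Then $\nu^\pm P_t\geq(\nu P_t)^\pm=\nu^\pm$, with equality because the masses agree. So $\nu^+$ and $\nu^-$ both have strictly positive densities. This is impossible for mutually singular measures.
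\end{proof}

\begin{cor}
If $A>0$ and $A+2B\geq0$, the solution of \eqref{sdez} almost surely stays in $Q_d$ and has an invariant probability measure. If $A+2B>0$, that measure is unique and has a smooth, strictly positive density.
\end{cor}

\begin{proof}
The process $w=z+\frac12$ solves \eqref{sdew} with $\alpha=\frac14$, $\kappa_1=\frac\tau2(A+2B)$, $\kappa_2=\frac\tau2A$ and $c=(d-2)\kappa_2$.
\end{proof}

We now prove Theorem \ref{main}. The one estimate that matters is the same in all dimensions, so we give it first.

\subsection{The basic estimate}

Write $\kappa=\kappa_2$ and define
\[
s=r+x\,,\qquad u=r^2s\,,\qquad f(u)=\log(u+\kappa)-\frac{5\kappa}{u+\kappa}\,.
\]
The function \eqref{intro} is then
\[
\varphi=4\log r-f(u)\,.
\]
Since $0\leq s\leq2r$, it is smooth for $r>0$, and
\begin{equation}\label{growth}
\varphi\ \geq\ 4\log r-\log(2r^3+\kappa)\ \geq\ \log r-\log(2+\kappa)\qquad\text{for }\ r\geq1\,.
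\end{equation}

\begin{rem}
The following explains the formula but is not used in the proof. Without noise, one has exactly $X\log(r^4/u)=-r$. The only defect of $\log(r^4/u)$ is that it is infinite on the negative real axis, where $u=0$. Near that axis $u\approx\frac12|x|y^2$, and the noise competes with the drift when $u$ is of order $\kappa$. We therefore replace $\log u$ by a function $f(u)$ that is regular at $u=0$. The condition that $f$ has to satisfy turns out to be the one-variable inequality \eqref{key} below.
\end{rem}

\begin{prop}\label{basic}
At all points of $Q_d$ with $r\geq1$,
\[
\tau M_d\,\varphi\ \leq\ -r+C\sqrt r\,.
\]
\end{prop}

\begin{proof}
We have
\[
f'=\frac{u+6\kappa}{(u+\kappa)^2}>0\,,\qquad f''=-\frac{u+11\kappa}{(u+\kappa)^3}\,,\qquad 1-uf'=\frac{\kappa^2-4\kappa u}{(u+\kappa)^2}\,.
\]
It follows that
\begin{equation}\label{bdd}
\sqrt u\,f'\,,\quad uf'\,,\quad u^2f''\,,\quad u(1-uf')\qquad\text{are bounded for }\ u\geq0\,,
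\end{equation}
and that
\begin{equation}\label{key}
(5u+\kappa)f'+2\kappa uf''=\frac{5u^3+34\kappa u^2+15\kappa^2u+6\kappa^3}{(u+\kappa)^3}
=5+\frac{\kappa\,(19u^2+\kappa^2)}{(u+\kappa)^3}\ \geq\ 5\,.
\end{equation}

Consider first the field $X$. From $Xr=-xr$ and $Xx=r^2-2x^2$ we get $Xs=(r-2x)s$. With $x=s-r$, this gives
\[
X\log r=r-s\,,\qquad Xu=(r-4x)\,u=(5r-4s)\,u\,.
\]
Since $s=u/r^2$, we obtain from \eqref{bdd}
\begin{equation}\label{drift}
X\varphi=r\,(4-5uf')-4s\,(1-uf')=r\,(4-5uf')+\CO(r^{-2})\,.
\end{equation}

For the other terms of \eqref{gen}, differentiate $u=r^3+r^2x$:
\[
u_x=s\,(2s-r)\,,\quad u_{xx}=\frac{3s^2}r\,,\quad u_y=y\,(r+2s)\,,\quad u_{yy}=r+2s+\frac{3y^2}r\,.
\]
Using $y^2=s(2r-s)$, $\,0\leq s\leq2r$ and $r^2s^2=us$, we find, uniformly in the direction of $w$,
\[
u_x^2=\CO(us)\,,\quad u_{xx}=\CO(s)\,,\quad u_y^2=2ru+\CO(us)\,,\quad u_{yy}=r+\CO(s)\,.
\]
By \eqref{bdd}, both $sf'$ and $usf''$ are $\CO(r^{-2})$. The chain rule now yields
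\begin{equation}\label{diff}
\partial_x^2f(u)=\CO(r^{-2})\,,\qquad\partial_y^2f(u)=r\,(f'+2uf'')+\CO(r^{-2})\,.
\end{equation}
Also $|\nabla u|^2=\CO(ru)$, so $|\nabla f(u)|=\CO(\sqrt r)$ by \eqref{bdd}. The first and second derivatives of $\log r$ are bounded for $r\geq1$. The singular term, present for $d\geq3$, is bounded above:
\[
\frac cy\,\partial_y\varphi=c\,\Big(\frac4{r^2}-(r+2s)f'\Big)\leq4c\,.
\]
Inserting these bounds together with \eqref{drift} and \eqref{diff} into \eqref{gen}, we arrive at
\[
\tau M_d\,\varphi\ \leq\ r\,\big[\,4-(5u+\kappa)f'-2\kappa uf''\,\big]+C\sqrt r\,.
\]
By \eqref{key}, the bracket is at most $-1$.
\end{proof}

To remove the singularity of $\varphi$ at the origin, set $\psi=\zeta(r)\varphi$, where $\zeta$ is smooth, $\zeta=0$ for $r\leq1$ and $\zeta=1$ for $r\geq2$. Then $\psi$ is smooth on $\R^2$ and even in $y$. Hence $y^{-1}\partial_y\psi$, and with it $M_d\psi$, is bounded for $r\leq2$. By \eqref{growth} and Proposition \ref{basic},
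\begin{equation}\label{psi}
\psi\geq\log(1+r)-C\,,\qquad\tau M_d\,\psi\leq C-\tfrac34\,r\qquad\text{on }\ Q_d\,.
\end{equation}

\subsection{$d=2$ case}

By \eqref{psi}, the function $\Phi_2=4\psi+C$ has the properties (i)--(iii) if $C$ is large enough.

\subsection{$d\geq3$ case}

Let $h(y)=-\log(y+\sqrt y)$. Then
\[
yh'=-1+\frac1{2(1+\sqrt y)}\in[-1,0]\,,\qquad(yh')'=-\frac1{4\sqrt y\,(1+\sqrt y)^2}\,.
\]
Since $c\geq\kappa$,
\begin{align*}
\tau M_d\,h&=\frac\kappa y\,(yh')'+\frac{c-\kappa}y\,h'+(a_2-2xy)\,h'\\
&\leq-\frac{\kappa}{4y^{3/2}(1+\sqrt y)^2}+\frac{|a_2|}y+2r\ \leq\ C-\frac1y+2r\,.
\end{align*}
The last step holds because $y^{-3/2}$ dominates $y^{-1}$ as $y\to0$. Take
\[
\Phi_d=4\psi+h+C\,.
\]
Then \eqref{psi} gives $\tau M_d\Phi_d\leq C-r-1/y$, which is (iii). From $y+\sqrt y\leq\sqrt{2y(1+y)}$ and $y\leq r$ we get
\[
4\psi+h\ \geq\ 3\log(1+r)+\tfrac12\log\Big(1+\frac1y\Big)-C\,,
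\]
which gives (ii), and also (i) if the constant in $\Phi_d$ is large enough. Theorem \ref{main} is proved.\qed

\section{\bf ERGODICITY ON THE SPHERE}\label{sec:sphere}

\noindent We return to \eqref{lin}, in any dimension $d\geq1$. Write $\bm p=(\bm\rho,\bm\chi)$. The generator is $L=X_0+\frac12\sum_{k\geq1}X_k^2$, where the vector fields have the components
\[
X_0=\tfrac1\tau\,(\bm\chi,-\bm\chi)\,,\qquad X_k=(0,S_k\bm\rho)\,.
\]
These fields are linear. So a solution with $\bm p(0)\neq0$ never vanishes, and $\bm\pi(t)=\bm p(t)/|\bm p(t)|$ is a diffusion on $S^{2d-1}$, driven by the projected fields. Let $\mu_0$ be the uniform probability measure on $S^{2d-1}$, and let $\|\cdot\|$ denote the total variation norm. The next statement contains both theorems of \cite[Sec.\,6]{GHW}.

\begin{theo}\label{sphere}
The process $\bm\pi(t)$ has a unique invariant probability measure $\mu$, and $\mu$ has a smooth, strictly positive density. There is $\theta\in(0,1)$ such that the transition probabilities satisfy
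\begin{equation}\label{tv}
\|P_t(\bm\pi_0,\cdot)-\mu\|\leq2\,\theta^{\lfloor t\rfloor}\qquad\text{for all }\ \bm\pi_0\,.
\end{equation}
For measurable $f_1,f_2$ bounded by $1$ in absolute value, and for $0\leq t_1\leq t_2$,
\begin{equation}\label{mix}
\Big|\big\langle f_1(\bm\pi(t_1))f_2(\bm\pi(t_2))\big\rangle-\int f_1\,d\mu\int f_2\,d\mu\Big|\leq2\,\theta^{\lfloor t_1\rfloor}+2\,\theta^{\lfloor t_2-t_1\rfloor}\,.
\end{equation}
\end{theo}

We use two classical facts.
\begin{itemize}
\item[(H)] {\it H\"ormander's theorem} \cite{Hor,IK}. Consider a diffusion on a compact manifold with generator $X_0+\frac12\sum_{k\geq1}X_k^2$, where the fields are smooth. Suppose that the $X_k$, $k\geq1$, and their iterated brackets with $X_0,\dots,X_N$ span every tangent space. Then the transition probabilities have densities that are jointly smooth in $t>0$ and in both points.
\item[(B)] {\it The maximum principle of Bony} \cite[\S3]{Bony}, see also \cite{SV}. Let $V_0,\dots,V_N$ be smooth vector fields on an open subset of a Euclidean space. Let $q\geq0$ be a $C^2$ solution of $(V_0+\frac12\sum_{k\geq1}V_k^2)\,q=0$ there. If $q$ vanishes at a point, then it vanishes along the integral curves of $V_0$ and of $\pm V_k$, $k\geq1$, issuing from that point.
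\end{itemize}

\begin{lem}\label{pos}
For $t>0$, the transition probabilities of $\bm\pi(t)$ have densities $P_t(\bm\pi_0,\bm\pi)$ with respect to $\mu_0$ that are jointly smooth and strictly positive.
\end{lem}

\begin{proof}
By \eqref{cov}, $\sum_k(S_k\bm v)(S_k\bm v)^T=A|\bm v|^2I+2B\,\bm v\bm v^T$. This matrix is positive definite for $\bm v\neq0$, so
\begin{equation}\label{span}
\text{the vectors }\ S_k\bm v\ \text{ span }\ \R^d\ \text{ whenever }\ \bm v\neq0\,.
\end{equation}
Take the same brackets as in \cite[Sec.\,4]{GHW}:
\begin{align*}
Y_k&=\tau[X_0,X_k]=\big(-S_k\bm\rho\,,\ S_k(\bm\rho+\bm\chi)\big)\,,\\
Z_k&=\tau[X_0,Y_k]=\big(-S_k(\bm\rho+2\bm\chi)\,,\ S_k(\bm\rho+\bm\chi)\big)\,.
\end{align*}
By \eqref{span}, the $X_k$ and $Y_k$ span $\R^{2d}$ where $\bm\rho\neq0$, and the $Y_k$ and $Z_k$ span it where $\bm\rho=0\neq\bm\chi$. Their projections span the tangent spaces of the sphere, and (H) gives smoothness.

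For positivity, fix $\bm\pi_0$ and consider, for $t>0$ and $\bm p\neq0$,
\[
\hat q(t,\bm p)=|\bm p|^{-2d}\,P_t(\bm\pi_0,\bm p/|\bm p|)\,.
\]
For $g\in C_c^\infty(\R^{2d}\setminus\{0\})$, put $\bar g(\bm p)=\int_0^\infty g(\lambda\bm p)\,d\lambda/\lambda$. In polar coordinates, $\int g\,\hat q\,d\bm p$ is a fixed multiple of $\langle\bar g(\bm\pi(t))\rangle$. Moreover $L\bar g=\overline{Lg}$, since $L$ commutes with dilations. Hence $\partial_t\hat q=L^\dagger\hat q$, where $L^\dagger=-X_0+\frac d\tau+\frac12\sum X_k^2$ is the adjoint with respect to Lebesgue measure. Thus $q=\ee^{-td/\tau}\hat q$ solves
\[
\Big(-\partial_t-X_0+\tfrac12\sum_{k\geq1}X_k^2\Big)\,q=0\,.
\]
By (B) and \eqref{span}, the zero set of $q$ is preserved by two moves:
\begin{enumerate}[\rm(a)]
\item if $\bm\rho\neq0$, replace $\bm\chi$ by any other vector;
\item for $0<\sigma<t$, replace $(t,\bm\rho,\bm\chi)$ by $\big(t-\sigma,\ \bm\rho-(\ee^{\sigma/\tau}-1)\bm\chi,\ \ee^{\sigma/\tau}\bm\chi\big)$.
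\end{enumerate}
Suppose that $q(t,\bm\rho,\bm\chi)=0$. After a move (b), if necessary, we may assume that $\bm\rho\neq0$. The moves (a), (b), (a) then lead to every point $(t/2,\bm\rho',\bm\chi')$ with $\bm\rho'\neq0$. So $P_{t/2}(\bm\pi_0,\cdot)$ vanishes almost everywhere, which is impossible for a probability density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
We apply Doeblin's argument. By Lemma \ref{pos} and compactness, $P_1(\bm\pi_0,\bm\pi)\geq1-\theta$ for some $\theta\in(0,1)$. Subtracting this constant from the kernel shows that $\|\nu P_1\|\leq\theta\|\nu\|$ for signed measures $\nu$ of total mass zero. So $P_1$ has a unique fixed point $\mu$ among probability measures. Each $\mu P_t$ is also a fixed point and therefore equals $\mu$. Iterating the contraction gives \eqref{tv}. The density of $\mu$ is $\int P_1(\bm\pi_0,\bm\pi)\,\mu(d\bm\pi_0)$, which is smooth and at least $1-\theta$. Finally, \eqref{mix} follows by conditioning on $\bm\pi(t_1)$ and using \eqref{tv} twice.
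\end{proof}

\section{\bf CONCLUSIONS}

\noindent We have reproved the theorems of \cite{GHW} under their original hypotheses, including the degenerate case $\kappa_1=0$ and the borderline case $c=\kappa_2$, which is the one that occurs in three dimensions. The regional construction of the Lyapunov function has been replaced by the formula \eqref{intro} and the identity \eqref{key}. Our function grows only logarithmically. It does not give the power-law Lyapunov functions of \cite{AKM} or the sharp moment bounds of \cite{HM}. It would be interesting to know whether those bounds, or the stability results for the systems of \cite{BHW,HM,HN}, can also be obtained from closed formulae.

\end{document}
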